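\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Automorphisms of Calabi-Yau threefolds with Picard number at most twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
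A Calabi-Yau threefold with finite fundamental group and Picard number $3\leq\rho\leq8$ has an almost abelian automorphism group, of rank at most $\rho-2$. This rank is attained for each such $\rho$, and the statement fails for $\rho=9$. For simply connected threefolds it holds for $\rho=9$ and fails for $\rho=10$. With no condition on the fundamental group, we describe the exceptions with $\rho\leq12$.
\end{abstract}

\maketitle

\section{Introduction}

By a Calabi-Yau threefold we mean a smooth complex projective threefold $X$ with $K_X\sim0$ and $h^1(X,\OO_X)=0$. A group is almost abelian of rank $r$ if it is isomorphic to $\Z^r$ up to finite kernel and cokernel.

The group $\Aut(X)$ is finite if $\rho(X)\leq2$ \cite{Og12}. Lazi\'c, Oguiso and Peternell \cite{LOP13} proved that it is almost abelian of rank at most $1$ if $\rho(X)=3$, and Borcea \cite{Bor91} found an infinite automorphism group with $\rho(X)=4$. We determine how far the theorem of \cite{LOP13} extends.

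\begin{thm}\label{thm:main}
Let $X$ be a Calabi-Yau threefold. Assume that $\pi_1(X)$ is finite and $3\leq\rho(X)\leq8$, or that $X$ is simply connected and $\rho(X)=9$.

Then $\Aut(X)$ is almost abelian of rank at most $\rho(X)-2$. Moreover:
\begin{enumerate}
\item[(i)] for each $3\leq\rho\leq8$, the rank $\rho-2$ is attained by a Calabi-Yau threefold with finite fundamental group and Picard number $\rho$;
\item[(ii)] there are a Calabi-Yau threefold with $\pi_1=\Z/2$ and $\rho=9$, and a simply connected one with $\rho=10$, whose automorphism groups contain non-abelian free groups.
\end{enumerate}
\end{thm}

The first assertion is a special case of the following.

\begin{thm}\label{thm:twelve}
Let $X$ be a Calabi-Yau threefold with $3\leq\rho(X)\leq12$.

Then $\Aut(X)$ is almost abelian of rank at most $\rho(X)-2$, unless $X$ is birational to $(S\times E)/(N\rtimes\Z/2)$, where $S$ is a K3 surface, $E$ is an elliptic curve, and the invariants form a column of the table
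$$
\begin{array}{c|cccc|ccc}
\rho(X)&4&5&7&11&9&10&12\\ \hline
N&\Z/4&\Z/3,\ (\Z/2)^2&\Z/2&1&\Z/4&\Z/3,\ (\Z/2)^2&\Z/2\\
\pi_1(X)&\multicolumn{4}{c|}{\text{infinite}}&\Z/2&\text{finite}&\text{finite}
\end{array}
$$
Each of these seven Picard numbers occurs for a threefold whose automorphism group contains a non-abelian free group.
\end{thm}

In particular, there are no exceptions with Picard number $6$ or $8$. For Picard number $3$ we identify the automorphisms, and we show that the case $\alpha>1$ of \cite[Section 3]{LOP13} does not occur.

\begin{cor}\label{cor:three}
Let $X$ be a Calabi-Yau threefold with $\rho(X)=3$.

Then $\Aut(X)$ is infinite if and only if $X$ has a fibration by abelian surfaces of Mordell-Weil rank $1$. In that case a subgroup of finite index of $\Aut(X)$ acts by translations along the fibres. In particular, every automorphism of $X$ has zero entropy.
\end{cor}

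Let $\delta(X)$ be the largest numerical dimension of a nef $\Q$-divisor $L$ with $c_2(X)\cdot L=0$. We treat the cases $\delta(X)=0$, $\delta(X)=1$ and $\delta(X)\geq2$ in turn. The structure results, Propositions \ref{pro:zero}, \ref{pro:one} and \ref{pro:cover}, hold for every Picard number. Together with Lemma \ref{lem:torus} and Proposition \ref{pro:K3} they give the first assertions of both theorems. The examples are in Propositions \ref{pro:free} and \ref{pro:rank}.

\vskip 2mm
Contractions defined by such divisors $L$ were studied by Oguiso and Sakurai \cite{OS01}, and Oguiso \cite{Og24} proposed to use them to control $\Aut(X)$. He pointed out two obstacles. The first is semiampleness of nef divisors. We take this from the recent preprint \cite{OAI26}, on which our results therefore depend; see Theorem \ref{thm:semiample}. The second is that the nef classes produced by automorphisms may be irrational, and he asked whether $\delta(X)>0$ whenever $\Aut(X)$ is infinite. Proposition \ref{pro:zero} answers this for $\rho(X)\leq4$, and for $\rho(X)\leq12$ unless $\Aut(X)$ is almost abelian of rank $1$. We do not settle the case $\delta(X)=0$ when $\rho(X)\geq13$.

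\section{Preliminaries}

Throughout, $X$ is a Calabi-Yau threefold, $\rho=\rho(X)$, $\delta=\delta(X)$, and $H$ is a smooth very ample divisor. We have $\Pic(X)_\Q=N^1(X)_\Q=H^2(X,\Q)$. The map $\Aut(X)\to\GL(N^1(X))$ has finite kernel \cite[Proposition 2.4]{Og12}; its image is denoted by $\mathcal A(X)$. The product of two divisor classes is viewed in $N_1(X)_\R$. Since $c_2(X)$ is nonnegative on nef classes \cite{Miy87}, the set
$$\FF=\Nef(X)\cap c_2(X)^\perp$$
is an $\mathcal A(X)$-invariant face of the nef cone.

Suppose that $g\in\mathcal A(X)$ has spectral radius $\lambda>1$. Then $g^{-1}$ has spectral radius $\mu>1$, and by \cite{Bir67} there are nonzero nef classes $u_g,v_g$ with
$$gv_g=\lambda v_g,\qquad gu_g=\mu^{-1}u_g.$$
Both lie in $\FF$, because $c_2(X)$ is invariant.

The main theorem of \cite{OAI26} states the following. If $(Y,B)$ is a projective klt $\Q$-pair in characteristic zero with $K_Y+B$ pseudoeffective, and $M$ is a nef $\Q$-Cartier divisor with $K_Y+B+M$ nef, then $K_Y+B+M$ is numerically equivalent to a semiample divisor. We only use this special case.

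\begin{thm}[\cite{OAI26}]\label{thm:semiample}
Every nef $\Q$-divisor on a Calabi-Yau threefold is semiample.
\end{thm}

We also use two standard facts; see \cite{KM98,Kaw91} for the first and \cite[Proposition 3.2]{Bi11} for the second.
\begin{enumerate}
\item[(C1)] If $(X,\Delta)$ is klt, then $\overline{NE}(X)$ is generated by its $\Delta$-nonnegative part and by curves $C$ with $-6\leq\Delta\cdot C<0$. Finitely many curves suffice if $\Delta$ is big.
\item[(C2)] The nef classes in a cone spanned by finitely many effective $\Q$-divisors form a rational polyhedral cone.
\end{enumerate}
If $D\in\FF$ lies in a cone as in (C2), then $D$ is a positive combination of rational classes of the face $\FF$, so $\delta$ is at least the numerical dimension of $D$. In particular, $\delta=3$ if $\FF$ contains a big class.

Set $q_D(x,y)=D\cdot x\cdot y$. By the Hodge index theorem $q_H$ has signature $(1,\rho-1)$. Thus two non-proportional nef classes have nonzero product.

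\begin{lem}\label{lem:hodge}
\begin{enumerate}
\item[(i)] If $D$ is nef and $D^2\neq0$, then $q_D$ is negative semidefinite on the hyperplane $(D^2)^\perp$.
\item[(ii)] Assume that $\delta<3$ and that the span $V$ of $\FF$ has dimension at least $2$. Then there are $\zeta\in N_1(X)_\R$ and a form $q$ of signature $(1,\dim V-1)$ on $V$ such that $x\cdot y=q(x,y)\zeta$ for all $x,y\in V$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $D^2\cdot x=0$. For $t>0$ set $D_t=D+tH$ and $x_t=x-\frac{D_t^2\cdot x}{D_t^2\cdot H}H$. Then $D_t^2\cdot x_t=0$, so $D_t\cdot x_t^2\leq0$. As $D^2\cdot H>0$, letting $t\to0$ gives (i).

In (ii), no class of $\FF$ is big, so the cubic form vanishes on $V$. Let $D$ be in the relative interior of $\FF$. Then $D^2\neq0$, and $V$ is a $q_D$-isotropic subspace of $(D^2)^\perp$. By (i) it is $q_D$-orthogonal to this hyperplane, that is, $D\cdot V\subseteq\R D^2$. If $D'$ is another interior class, then $D\cdot D'$ is a nonzero multiple of both $D^2$ and $D'^2$. Hence all products lie on one line $\R\zeta$. With the normalisation $\zeta\cdot H=1$ we have $q=q_H|_V$.
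\end{proof}

The \emph{rational hull} of a subspace $U\subseteq N^1(X)_\R$ is the smallest subspace $W\supseteq U$ defined over $\Q$. We have $W_\C=\sum_{\sigma\in\Aut(\C)}\sigma(U_\C)$, and a rational linear form which vanishes on $U$ vanishes on $W$.

The next result is our source of rational classes. The vanishing argument in its proof is of a kind going back to Wilson \cite{Wil94}; compare also \cite[Lemma 2.2]{Li26}.

\begin{pro}\label{pro:rational}
Let $D\in\FF$ with $D^2\neq0$, and let $W$ be the rational hull of $\R D$. Assume that $D^2\cdot W\neq0$, or that the cubic form vanishes on $W$.

Then $\delta\geq2$.
\end{pro}
\begin{proof}
The space $W$ is orthogonal to $c_2(X)$ and to every curve $C$ with $D\cdot C=0$.

Suppose that $D^2\cdot w>0$ for some $w\in W$, and write $w=H_1-H_2$ with $H_i$ ample. For small $\varepsilon>0$,
$$(D+\varepsilon H_1)^3-3(D+\varepsilon H_1)^2\cdot\varepsilon H_2=D^3+3\varepsilon D^2\cdot w+O(\varepsilon^2)>0,$$
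so $B=D+\varepsilon w$ is big by Siu's criterion \cite[Section 2.2]{Laz04}. The finitely many $B$-negative curves given by (C1) are not orthogonal to $W$, so they have positive degree on $D$. Hence for $M\gg0$ the big class $B+MD$ is nef. It lies in $\FF$, and $\delta=3$.

Suppose now that the cubic form vanishes on $W$. The class $D|_H$ is nef and big; write $D|_H=A+\sum e_iC_i$ with $A$ ample and $e_i>0$. If $L\in W$ is close to $D$, then $A+(L-D)|_H$ is ample. Moreover $L\cdot C_i>0$ if $D\cdot C_i>0$, and $L\cdot C_i=0$ otherwise. Thus $L|_H$ is nef and big.

We claim that every such rational $L$ is $\Q$-effective. After scaling, $L$ is Cartier. For $m\geq1$ and $k\geq0$, consider
$$0\to\OO_X(mL+kH)\to\OO_X(mL+(k+1)H)\to\OO_H(K_H+(mL+kH)|_H)\to0.$$
By Kawamata-Viehweg vanishing on $H$, the map
$$H^i(X,mL+kH)\to H^i(X,mL+(k+1)H)$$
is surjective for $i=1$ and bijective for $i\geq2$. By Serre vanishing these groups are zero for $i\geq2$. As $L^3=c_2(X)\cdot L=0$, Riemann-Roch gives $h^0(mL)=h^1(mL)$. If this number is zero for all $m$, then none of the divisors $mL+kH$ has higher cohomology. By Castelnuovo-Mumford regularity, $mL+3H$ is then globally generated for all $m$, so $L$ is nef. This contradicts Theorem \ref{thm:semiample}, and proves the claim.

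Therefore $D$ lies in a cone as in (C2), and $\delta\geq2$.
\end{proof}

\section{The case $\delta=0$}

Here we compare the nef eigenvectors with their Galois conjugates. For a single automorphism, conjugates of the leading eigenvalue were studied in \cite{LB19}.

\begin{pro}\label{pro:zero}
Assume that $\delta=0$ and that $\Aut(X)$ is infinite.

Then $\rho\geq5$. If $\rho\leq12$, then $\Aut(X)$ is almost abelian of rank $1$.
\end{pro}
\begin{proof}
Let $\Gamma\subseteq\mathcal A(X)$ be a torsion-free subgroup of finite index. Every $g\in\Gamma\setminus\{\id\}$ has spectral radius greater than $1$. Otherwise, by Kronecker's theorem, some power $h\neq\id$ of $g$ is unipotent. For an ample integral class $A$ with $hA\neq A$, the leading coefficient of the polynomial $n\mapsto h^nA$ would be a nonzero rational class in $\FF$.

By Lemma \ref{lem:hodge}(ii), $\Gamma$ preserves $q$ up to positive scalars. Each $g\neq\id$ has two eigenvectors $u_g,v_g$ in the closed positive cone of $q$, with distinct eigenvalues. So $g$ acts on the associated hyperbolic space as a loxodromic isometry, with fixed points $[u_g]$ and $[v_g]$ on the boundary. Let $U$ be the span of all these vectors, and set $d=\dim U\geq2$. Then $U$ is $\Gamma$-invariant, and $q|_U$ has signature $(1,d-1)$. Let $W$ be the rational hull of $U$. Since $\delta=0$ we have $c_2(X)\neq0$, and so $\rho\geq\dim W+1$.

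Let $\mathcal C$ be the interior of $\FF\cap U$ in $U$. A very general $D\in\mathcal C$ has rational hull $W$. By Proposition \ref{pro:rational} and continuity,
\begin{equation}\label{eq:UUW}
U\cdot U\cdot W=0,\qquad W\cdot W\cdot W\neq0.
\end{equation}
By Lemma \ref{lem:hodge}(i), the forms $q_D|_W$ with $D\in\mathcal C$ are negative semidefinite. They all have the same radical $K$, since $D-\varepsilon D'\in\mathcal C$ for $D,D'\in\mathcal C$ and small $\varepsilon$. Thus $K$ is $\Gamma$-invariant, and it contains $U$. If $K=W$, then $U\cdot W\cdot W=0$, and conjugating by $\Aut(\C)$ contradicts \eqref{eq:UUW}. Hence some conjugate $U'=\sigma(U_\C)$ is not contained in $K_\C$.

Conjugating \eqref{eq:UUW} gives $U'\cdot U'\cdot W=0$. So the image of $U'$ in $(W/K)_\C$ is totally isotropic for a definite real form, and it meets its complex conjugate trivially. Consequently
\begin{equation}\label{eq:dimension}
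\rho\geq1+d+2\dim\big(U'/(U'\cap K_\C)\big)\geq5.
\end{equation}

Suppose that a subgroup $\Gamma_0\subseteq\Gamma$ of finite index fixes a boundary point $[v]$ of the hyperbolic space of $U$, and write $gv=\chi(g)v$. For $g\in\Gamma_0\setminus\{\id\}$, the point $[v]$ is $[v_g]$ or $[u_g]$. Hence $\max\{\chi(g),\chi(g)^{-1}\}$ is the spectral radius of $g$ or of $g^{-1}$. The spectral radii greater than $1$ of integral $\rho\times\rho$ matrices are bounded away from $1$. Thus $\chi$ embeds $\Gamma_0$ discretely into $\R_{>0}$, and $\Gamma_0\simeq\Z$.

From now on suppose that $\Gamma$ has no finite orbit on the boundary, so that $d\geq3$. We must show that $\rho\geq13$.

First, $U_\C$ is an irreducible $\Gamma$-module. Let $T\neq0$ be a submodule. If $t\in T$ and $q(t,u_g)\neq0$, then $[g^nt]\to[v_g]$, and so $v_g\in T$. This applies to at least one $g$, since the $u_g$ span $U$. Then $T$ contains the infinite orbit of $[v_g]$. Hence $T$ is orthogonal to no $u_h$, and it contains every $v_h$. It follows that $U'$ is also irreducible, so $U'\cap K_\C=0$, and \eqref{eq:dimension} reads $\rho\geq3d+1$.

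It remains to exclude $d=3$. For $x\in U$, let $P(x)$ be the determinant, in a fixed basis, of the Hermitian form $(y,y')\mapsto x\cdot y\cdot\overline{y'}$ on $U'$. This form is definite for $x\in\mathcal C$. So $P$ is a nonzero cubic form, which $\Gamma$ preserves up to scalars. Divide $P$ by the highest possible power of $q$. The quotient has odd degree, and cuts out a nonempty finite $\Gamma$-invariant subset of the complex conic $(q=0)$. A subgroup of finite index fixes this set pointwise. But $g\neq\id$ fixes only the real points $[u_g]$ and $[v_g]$ of the conic. We obtain a finite orbit on the boundary, a contradiction.
\end{proof}

\section{The case $\delta=1$}

Let $f\colon X\to\PP^1$ be an \emph{abelian fibration}, that is, a morphism whose general fibre is an abelian surface. Its fibre class $a$ lies in $\FF$. The generic fibre $X_\eta$ is a torsor under an abelian surface $J$ over $\C(t)$, and the Mordell-Weil group $\MW(f)=J(\C(t))$ embeds into $\Bir(X)$. Now $J$ is isogenous to the Picard variety of $X_\eta$, and $\Pic(X_\eta)$ is the quotient of $\Pic(X)$ by the vertical divisors. Hence $\MW(f)$ is finitely generated and satisfies the Shioda-Tate formula (cf.\ \cite{Og09})
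\begin{equation}\label{eq:ST}
\rk\MW(f)=\rho-1-\rho(X_\eta)-\sum_{t\in\PP^1}(n_t-1)\leq\rho-2,
\end{equation}
where $n_t$ is the number of components of $f^{-1}(t)$.

We call a class \emph{$f$-trivial} if it has degree zero on all curves in fibres. The next two lemmas are close in spirit to \cite{Kaw97}, and make no assumption on $\delta$.

\begin{lem}\label{lem:vertical}
Let $x\in N^1(X)_\Q$ be numerically trivial on $X_\eta$.
\begin{enumerate}
\item[(i)] If $x\cdot H\cdot F=0$ for every component $F$ of every fibre, then $x$ is $f$-trivial.
\item[(ii)] There is a vertical $\Q$-divisor $V$ such that $x-V$ is $f$-trivial.
\item[(iii)] If $x$ is $f$-trivial, then $c_2(X)\cdot x=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\sum m_iF_i$ be a fibre. In (i), the Hodge index theorem on a resolution of $F_i$ gives $x^2\cdot F_i\leq0$, with equality only if $x|_{F_i}\equiv0$. As $\sum m_ix^2\cdot F_i=x^2\cdot a=0$, equality holds for all $i$.

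By Zariski's lemma, the kernel of the matrix $(H\cdot F_i\cdot F_j)$ is spanned by $(m_i)$. Since $x\cdot H\cdot a=0$, we can choose $V$ such that (i) applies to $x-V$. This gives (ii).

In (iii), for every $k\in\Z$ the class $H+kx$ is $f$-ample, so it becomes ample after adding a multiple of $a$. Thus $c_2(X)\cdot(H+kx)\geq0$ for all $k\in\Z$.
\end{proof}

\begin{lem}\label{lem:regular}
The group $\MW(f)\cap\Aut(X)$ has finite index in $\MW(f)$.
\end{lem}
\begin{proof}
Birational self-maps of $X$ are isomorphisms in codimension one. So the elements $\tau\in\MW(f)$ preserving every fibre component form a subgroup of finite index. Such a $\tau$ preserves the space of $f$-trivial classes, by the negativity lemma on a resolution of $\tau$.

By Lemma \ref{lem:vertical}(ii) we have $\tau^*H\equiv_fH+V$ with $V$ vertical. Hence $(\tau^k)^*H\equiv_fH+kV$ for all $k\in\Z$. As $(\tau^k)^*H$ is movable, we get $(H+kV)\cdot H\cdot F\geq0$ for every fibre component $F$ and all $k$. Thus $V\cdot H\cdot F=0$, and $V$ is $f$-trivial by Lemma \ref{lem:vertical}(i). Therefore $\tau^*H$ is $f$-ample, and $\tau$ is an automorphism.
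\end{proof}

\begin{pro}\label{pro:one}
Assume that $\delta=1$.

Then $X$ has an abelian fibration $f$ such that $\MW(f)\cap\Aut(X)$ has finite index in both $\MW(f)$ and $\Aut(X)$. In particular, $\Aut(X)$ is almost abelian of rank at most $\rho-2$.
\end{pro}
\begin{proof}
The rational classes of $\FF$ lie on one ray. By Theorem \ref{thm:semiample} this ray defines a fibration $f\colon X\to\PP^1$. A general fibre has trivial canonical class and Euler number zero, so it is abelian. The class $a$ is fixed by $\Aut(X)$. Since $\kappa(X)\geq0$, the map $f$ has at least three singular fibres \cite{VZ01}. Hence $\Aut(X/\PP^1)$ has finite index in $\Aut(X)$.

No $g\in\mathcal A(X)$ has spectral radius greater than $1$. Otherwise $a\cdot u_g$ and $a\cdot v_g$ would be nonzero eigenvectors with different eigenvalues, whereas they are proportional by Lemma \ref{lem:hodge}(ii).

We claim that $\Aut(X/\PP^1)$ has finite image in $\GL(N^1(X_\eta))$. If not, some $g$ has infinite order there. After passing to a power, $g$ is unipotent on $N^1(X)$ and preserves all fibre components. Write
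$$(g^k)^*H=H+kH_1+k^2H_2+\cdots.$$
The classes $H_i$ are rational and orthogonal to $c_2(X)$.

Let $F$ be a fibre component. The form $q_F$ is $g$-invariant and Lorentzian modulo its radical, which consists of the classes numerically trivial on $F$. A unipotent isometry $h$ of a Lorentzian space satisfies $(h-\id)^3=0$; if $h\neq\id$, then $(h-\id)^2$ kills no vector of positive square. It follows that $H_i|_F\equiv0$ for $i\geq3$, that $H_2$ is $f$-nef, and that $H_2|_{X_\eta}\not\equiv0$.

A nef class on an abelian surface over an algebraically closed field is numerically effective. Averaging over Galois conjugates, we find an effective $\Q$-divisor $L$ on $X$ with $L\equiv H_2$ on $X_\eta$. Add to $L$ a vertical divisor given by Lemma \ref{lem:vertical}(ii), together with enough fibres to keep it effective. Then $L-H_2$ is $f$-trivial. So $L$ is $f$-nef, and $c_2(X)\cdot L=0$ by Lemma \ref{lem:vertical}(iii). Every $L$-negative curve $C$ has $a\cdot C\geq1$. By (C1), applied to a small multiple of $L$, the class $L+Ma$ is nef for $M\gg0$. This gives a rational class in $\FF$ which is not proportional to $a$, a contradiction.

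By the claim, a subgroup of finite index of $\Aut(X/\PP^1)$ fixes a polarisation of $X_\eta$. It acts on $J$ through a finite group, and the kernel of this action consists of translations. We conclude by Lemma \ref{lem:regular} and \eqref{eq:ST}.
\end{proof}

\section{The case $\delta\geq2$}

The description of $X$ in the next proposition is due to Shepherd-Barron and Wilson \cite{SW94} and to Oguiso and Sakurai \cite{OS01}. We go through the construction in order to lift automorphisms.

\begin{pro}\label{pro:cover}
Assume that $\delta\geq2$. Then $X$ is birational to $Y/G$, where $G$ is a finite group preserving a nowhere vanishing $3$-form on $Y$, and one of the following holds:
\begin{enumerate}
\item[(a)] $Y$ is an abelian threefold, and $G$ acts freely outside a finite set;
\item[(b)] $Y=S\times E$, where $S$ is a K3 or abelian surface and $E$ is an elliptic curve, and $G$ acts diagonally, and faithfully on each factor.
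\end{enumerate}
Up to finite kernel and cokernel, $\Aut(X)$ is isomorphic to a subgroup $\Gamma$ of the centraliser of $G$ in $\Aut(Y)$.
\end{pro}
\begin{proof}
Take a rational class in the relative interior of the cone spanned by the rational classes of $\FF$. By Theorem \ref{thm:semiample} it defines a contraction $\varphi\colon X\to B$ with $\dim B=\delta$. A curve is contracted exactly when it is orthogonal to all rational classes of $\FF$, so $\Aut(X)$ acts on $B$. The form $c_2(X)\cdot\varphi^*(-)$ is nonnegative on the ample cone of $B$ and vanishes at one of its points, hence is zero.

If $\delta=3$, then $B$ has canonical singularities, $K_B\sim0$, and $c_2(B)=0$ in the sense just described. By \cite{SW94}, such a threefold is a quotient $Y/G$ as in (a). Let $B^\circ$ be its smooth locus.

Let $\delta=2$. For a general very ample curve $C\subseteq B$, the smooth elliptic surface $\Sigma=\varphi^{-1}(C)$ has Euler number $c_2(X)\cdot\Sigma+\Sigma^3=0$. Its canonical bundle is pulled back from $C$, so it has no multiple fibres. Hence $\Sigma\to C$ is smooth. Therefore the largest smooth open set $B^\circ\subseteq B$ over which $\varphi$ is smooth has finite complement, and the $j$-invariant is constant on it.

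The fibres over $B^\circ$, polarised by $H$, are thus isomorphic to one polarised genus one curve $E$, whose automorphism group is finite. So
$$\varphi^{-1}(B^\circ)=(T^\circ\times E)/G,$$
where $T^\circ\to B^\circ$ is a connected \'etale Galois cover with finite group $G\subseteq\Aut(E)$. Let $T$ be the normalisation of $B$ in $T^\circ$. The surface $B$ is klt \cite{Amb05}, hence so is $T$. The $3$-form of $X$ gives a nowhere vanishing $2$-form on $T^\circ$. Thus $T$ has Du Val singularities, and its minimal resolution $S$ is a K3 or abelian surface.

In both cases $\Aut(X)$ acts on $B^\circ$, which carries only finitely many isomorphism classes of $G$-torsors. A subgroup of finite index preserves the class of our torsor. Its elements lift to birational self-maps of $Y$ commuting with $G$; let $\Gamma$ be the group of all such lifts. They are regular if $Y$ is abelian. If $S$ is a K3 surface, they respect the projection to $S$ and the Albanese map to $E$, so they lie in $\Aut(S)\times\Aut(E)$.
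\end{proof}

Note that $H^1(Y,\C)^G=0$ and $H^{2,0}(Y)^G=0$. Since $X$ is isomorphic in codimension one to a $\Q$-factorial terminalisation of $Y/G$, we have
\begin{equation}\label{eq:rho}
\rho=\dim H^2(Y,\Q)^G+e,
\end{equation}
where $e$ is the number of crepant exceptional divisors over $Y/G$. By \cite{IR96}, $e$ is the number of $G$-orbits of pairs $(\gamma,Z)$, where $\gamma\in G$ and $Z$ is a component of $Y^\gamma$ along which $\gamma$ has age $1$. Along a fixed curve the age is always $1$. At an isolated fixed point, exactly one of $\gamma$ and $\gamma^{-1}$ has age $1$.

\begin{lem}\label{lem:torus}
In Proposition \ref{pro:cover}, if $Y$ is abelian and $\Aut(X)$ is infinite, then $\rho\geq13$.
\end{lem}
\begin{proof}
Divide $Y$ and $G$ by the subgroup of translations in $G$, so that $G\subseteq\SL(T_0Y)$. As $G$ has no invariant vector, only finitely many translations commute with $G$. Hence $\End_G(Y)$ has infinitely many units.

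The $G$-endomorphisms of an abelian variety with irreducible tangent representation form a discrete subring of $\C$, which has finitely many units. So $Y$ is not $G$-isogenous to a product of such varieties with no nonzero $G$-homomorphisms between them. In particular $T_0Y$ is reducible. It has no irreducible summand of dimension $2$: otherwise the commutator subgroup of $G$ would fix an elliptic curve, which gives such a product. Thus $T_0Y=\chi_1\oplus\chi_2\oplus\chi_3$, where the characters $\chi_i$ are nontrivial and have trivial product. If their kernels were pairwise distinct, the rational isotypic decomposition of $H_1(Y,\Q)$ would again give such a product.

Hence we may assume that $\ker\chi_1=\ker\chi_2$, and then $\chi_1$ and $\chi_2$ are faithful. So $G=\langle\gamma\rangle$ is cyclic, say of order $n$. As $\gamma$ has no eigenvalue $1$, it has a fixed point.

In case (a) all $\chi_i$ are then faithful. So $n$ is odd and $H_1(Y,\Q)$ is a vector space over the $n$-th cyclotomic field, whence $n\in\{3,7,9\}$. If $n=9$, then $\gamma^3$ is scalar, so the exponents of the eigenvalues of $\gamma$ are $\pm(1,4,7)$, and $\det\gamma\neq1$. If $n=3$, there are $27$ fixed points and $e=27$. If $n=7$, there are $7$ fixed points and $e=21$.

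In case (b), $\gamma$ comes from an element acting on $E$ with nontrivial linear part. The action on $E$ was faithful, so $n\in\{2,3,4,6\}$. Hence $n\neq2$ and $\gamma$ has eigenvalues $\xi,\xi,\xi^{-2}$, with $\xi$ of order $n$. If $n=4$, then $\gamma$ has $16$ isolated fixed points. If $n\in\{3,6\}$, then an element of order $3$ has $27$ isolated fixed points, which form at least $14$ orbits. In all cases $e\geq14$.
\end{proof}

Now let $S$ be a K3 surface. Then $G=N\rtimes\Z/m$ with $m\in\{2,3,4,6\}$, where $N$ acts on $E$ by translations and on $S$ symplectically. The stabiliser of a point of $E$ embeds into $\Z/m$. The space $\Lambda=H^2(S,\Q)^G$ consists of algebraic classes and has signature $(1,r-1)$, where $r=\dim\Lambda$. By \eqref{eq:rho},
$$\rho=1+r+e.$$
A \emph{fixed curve} is a curve on $S$ fixed pointwise by a nontrivial element of $G$.

Set $r_N=\dim H^2(S,\Q)^N$. The abelian group $N$ has at most two generators, and Nikulin's classification \cite{Nik79} gives
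$$
\begin{array}{c|ccccc}
N&1&\Z/2&\Z/3,\ (\Z/2)^2&\Z/4&\Z/5,\ \Z/6,\ \Z/2\times\Z/4,\ (\Z/3)^2\\ \hline
r_N&22&14&10&8&6
\end{array}
$$
and $r_N=4$ for the remaining groups.

\begin{lem}\label{lem:count}
Assume that $m=2$ and that all fixed curves are rational. Write their number as $s|N|$.

Then $s$ is an integer, and
$$r=\tfrac12r_N+s-1,\qquad\rho=\tfrac12r_N+5s.$$
If $s=0$, then $\pi_1(X)$ is infinite. If $s>0$, then $\pi_1(X)$ is the quotient of $G$ by the subgroup generated by the involutions having a fixed curve.
\end{lem}
\begin{proof}
The elements of $G\setminus N$ are non-symplectic involutions, and each fixed curve is fixed by exactly one of them. An involution with $j$ fixed curves has trace $2j-2$ on $H^2(S,\Q)$, by the Lefschetz formula. Averaging traces over $G$ gives $r$, and shows that $s\in\Z$. On $S\times E$ there are $4s|N|$ fixed curves, each with stabiliser of order $2$. Thus $e=4s$.

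We have $\pi_1(X)=\pi_1(Y/G)$ by \cite[Theorem 7.8]{Kol93}. If $s=0$, the action is free, so this group is infinite. In general, by \cite{Arm68}, it is the group of all lifts of elements of $G$ to $S\times\C$, modulo the subgroup generated by the lifts with fixed points. If an involution has a fixed curve, all its lifts have fixed points, and their products include $\pi_1(E)$. The last assertion follows.
\end{proof}

\begin{pro}\label{pro:K3}
In Proposition \ref{pro:cover}, assume that $S$ is a K3 surface and that $\rho\leq12$.

Then $\Aut(X)$ is almost abelian of rank at most $\rho-2$, or $m=2$ and $X$ is as in the table of Theorem \ref{thm:twelve}.
\end{pro}
\begin{proof}
The centraliser of $G$ in $\Aut(E)$ is finite, and $\Lambda$ contains an ample class. So $\Gamma$ acts on the hyperbolic space of $\Lambda$ as a discrete group, with finite kernel. If $\Gamma$ has a finite orbit on the closure of this space, then it is elementary. It is then almost abelian of rank at most $r-1\leq\rho-2$. Assume that there is no finite orbit.

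Let $C_1,\dots,C_k\in\Lambda$ be the sums over the $G$-orbits of fixed curves. They are permuted by $\Gamma$. Hence their span is negative definite, and its orthogonal complement has dimension at least $3$. Being effective without common components, the $C_i$ are then linearly independent, so
\begin{equation}\label{eq:k}
r\geq k+3.
\end{equation}
A curve of positive genus on $S$ is nef, so all fixed curves are rational.

Let $\gamma\in G\setminus N$ multiply the $2$-form by $\xi$, and let it have $j$ fixed curves. The orders of $\gamma$ and $\xi$ agree. The holomorphic Lefschetz formula reads
\begin{equation}\label{eq:lefschetz}
1+\bar\xi=\sum_{p\text{ isolated}}\frac1{\det(1-d\gamma_p)}+j\,\frac{1+\xi}{(1-\xi)^2}.
\end{equation}
In order $3$ the eigenvalues at each $p$ are $(\xi^2,\xi^2)$, and there are $3+j$ isolated points. In order $4$ they are $(-1,-\xi)$, and there are $4+2j$ isolated points. In order $6$, each term of the sum has absolute value at most $1$, while $|1+\bar\xi|=\sqrt3$. So there is a fixed curve, or there are at least two isolated points.

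Let $m\in\{3,6\}$. There are $|N|$ subgroups of order $3$ not contained in $N$. Their fixed loci on $S\times E$ are disjoint, and each has at least $9$ isolated points. An orbit of such points has at most $m|N|/3$ elements, so they contribute at least $27/m$ to $e$. For $m=3$ this gives $\rho\geq1+3+9$.

For $m=6$, this contribution is at least $5$. An element $\gamma$ of order $6$ generates the stabiliser of its fixed point on $E$, so $\gamma^{\pm1}$ contribute at least $2$. The involution $\gamma^3$ has a fixed point on $S$, hence a fixed curve. It contributes at least $1$, and $k\geq1$. Thus $\rho\geq1+4+8$.

For $m=4$, the elements of order $4$ outside $N$ have in total at least $8|N|$ isolated fixed points on $S\times E$, in orbits of size $|N|$. Their squares have fixed curves, so $\rho\geq1+4+9$.

Therefore $m=2$. An orbit of fixed curves has at most $|N|$ elements, so $k\geq s$. Now \eqref{eq:k} and Lemma \ref{lem:count} give $r_N\geq8$. The solutions of $\frac12r_N+5s\leq12$ are those in the table, with $s=0$ in the first four columns and $s=1$ in the others. If $\rho=9$, then $G$ is dihedral of order $8$ and $r=4$, so $k=1$. The involutions with fixed curves then form one conjugacy class, and $\pi_1(X)=\Z/2$.
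\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three}]
If $X$ has an abelian fibration of positive Mordell-Weil rank, then $\Aut(X)$ is infinite by Lemma \ref{lem:regular}. Conversely, let $\Aut(X)$ be infinite. Then $\delta\neq0$ by Proposition \ref{pro:zero}.

Suppose that $\delta\geq2$. By Lemma \ref{lem:torus}, $Y=S\times E$ with $S$ a K3 surface. As $\Gamma$ is infinite, $r\geq2$; hence $r=2$ and $e=0$. So $G$ acts freely, and $Y/G$ is one of the threefolds of type K classified in \cite{HK14}. We have $m=2$ by \eqref{eq:lefschetz}, and $r_N=6$ by Lemma \ref{lem:count}. By \cite{Nik79}, the singularities of $S/N$ are
$$4A_4,\qquad 2A_5+2A_2+2A_1,\qquad 4A_3+4A_1\qquad\text{or}\qquad 8A_2.$$
Hence the minimal resolution of $S/G$ is an Enriques surface on which the exceptional curves span a lattice of rank $8$ and determinant $25$, $36$, $64$ or $81$. Up to scaling, $\Lambda$ is its orthogonal complement. These determinants are squares and the Enriques lattice is unimodular, so the two isotropic lines of $\Lambda$ are rational. Then $\Gamma$ is finite, a contradiction.

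Thus $\delta=1$, and Proposition \ref{pro:one} applies. A power of a translation acts trivially on $N^1(X_\eta)$, on $\Pic^0(X_\eta)$ and on vertical divisors. It is therefore unipotent on $N^1(X)$, and has zero entropy.
\end{proof}

\section{Examples}

We first use the covering involutions of Wehler surfaces \cite{Weh88}. The threefolds with $s=0$ below are of type K, cf.\ \cite{OS01,HK14}.

\begin{pro}\label{pro:free}
For each $\rho\in\{4,5,7,9,10,11,12\}$ there is a Calabi-Yau threefold $X$ with Picard number $\rho$ such that $\Aut(X)$ contains $\Z/2*\Z/2*\Z/2$, and hence a non-abelian free group. For $\rho=9$ we have $\pi_1(X)=\Z/2$, and for $\rho=10$ the threefold is simply connected.
\end{pro}
\begin{proof}
On $(\PP^1)^3$ let $\iota(x,y,z)=(x^{-1},y^{-1},z^{-1})$. Let $N$ be the group generated by $(\omega x,\omega y,\omega z)$, with $\omega$ a primitive cube root of unity, or a subgroup of the group generated by $(ix,iy,-z)$. Set $G=N\rtimes\langle\iota\rangle$. The $G$-invariant Laurent polynomials $\Phi$ with exponents in $\{-1,0,1\}$ define a linear system $\mathcal L_0$ of surfaces of degree $(2,2,2)$. With the notation $[w]=w+w^{-1}$, they are
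\begin{align*}
\Phi&=a[xyz]+b_1[y/z]+b_2[z/x]+b_3[x/y]+c&&\text{if }N=\Z/3,\\
\Phi&=a[xyz]+b_1[xy/z]+b_2[x/y]+c&&\text{if }N=\Z/4.
\end{align*}
Let $\mathcal L_1\subseteq\mathcal L_0$ consist of the surfaces through $p=(1,1,1)$. Let $\overline S$ be a general member of $\mathcal L_s$, where $s\in\{0,1\}$.

We claim that $\overline S$ is smooth outside $(\C^*)^3$, and that its three projections to $(\PP^1)^2$ are finite. Both conditions are open, so we may assume that $s=1$ and that $N$ is $\Z/3$ or $\Z/4$.

For $\Z/3$, the section $x=0$ is the smooth curve $a+b_2yz^2+b_3y^2z=0$ of degree $(2,2)$. The coefficients of $xyz\Phi$ as a polynomial in $z$ are the $(2,2)$-forms
$$ax^2y^2+b_1x+b_2y,\qquad b_3(x-y)^2-2(a+b_1+b_2)xy,\qquad a+b_1xy^2+b_2x^2y.$$
The outer two have finitely many common zeros, independent of $b_3$ and different from $(0,0)$ and $(\infty,\infty)$. For general $b_3$ the middle one vanishes at none of them. The other boundary divisors and projections follow by symmetry.

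For $\Z/4$, the section $x=0$ is the smooth curve $a+b_1z^2+b_2y^2z=0$. The section $z=0$ is $a+b_1x^2y^2=0$, which is singular only where $x\in\{0,\infty\}$. The coefficients with respect to $z$ and to $x$ are
\begin{gather*}
ax^2y^2+b_1,\qquad b_2(x^2+y^2)+cxy,\qquad a+b_1x^2y^2,\\
y^2(az^2+b_1)+b_2z,\qquad cyz,\qquad a+b_1z^2+b_2y^2z.
\end{gather*}
Neither triple has a common zero on $(\PP^1)^2$. Using $\iota$ and the symmetry $x\leftrightarrow y$, the claim follows.

On $(\C^*)^3$, the system $\mathcal L_0$ is free. The base locus of $\mathcal L_1$ there is the set where all monomials of $\Phi$ equal $1$, which is the orbit $Np$. In logarithmic coordinates at $p$, the quadratic part of $\Phi$ is a general combination of squares of linear forms spanning the cotangent space. So $\overline S$ is smooth for $s=0$, while for $s=1$ its singularities are $|N|$ nodes, at the points of $Np$. The elements of $G\setminus N$ have finitely many fixed points on $(\PP^1)^3$, all in $(\C^*)^3$, and $\overline S$ contains none of them except its nodes.

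Let $S$ be the minimal resolution of $\overline S$; it is a K3 surface. Its $2$-form is the residue of $dx\wedge dy\wedge dz/(xyz\Phi)$, which is fixed by $N$ and negated by $\iota$. As $d\iota_p=-\id$, the fixed curves of $S$ are exactly the $s|N|$ exceptional curves.

Let $G$ act faithfully on an elliptic curve $E$, with $N$ acting by translations and $\iota$ by $-1$. Then $(S\times E)/G$ has at most transversal $A_1$ singularities along disjoint smooth curves. Blowing these up gives a Calabi-Yau threefold $X$. By Lemma \ref{lem:count}, the groups $N=\Z/4,\Z/3,\Z/2,1$ give $\rho=4,5,7,11$ for $s=0$. For $s=1$ the first three give $\rho=9,10,12$, with the stated fundamental groups.

The covering involutions $\sigma_1,\sigma_2,\sigma_3$ of the three projections of $\overline S$ commute with $G$, so they act on $X$. On the pullbacks $h_1,h_2,h_3$ of $\OO_{\PP^1}(1)$ they act by
$$\sigma_i^*h_j=h_j,\qquad\sigma_i^*h_i=-h_i+2h_j+2h_l,\qquad\{i,j,l\}=\{1,2,3\}.$$
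These are the reflections in the sides of an ideal hyperbolic triangle, and they generate $\Z/2*\Z/2*\Z/2$. Since $G$ fixes the $h_i$, this group acts faithfully on $X$.
\end{proof}

To attain the rank $\rho-2$, we remove reducible fibres by deformation. The next lemma is a variant of Wilson's observation \cite{Wil92} that elliptic ruled surfaces do not survive a general deformation.

\begin{lem}\label{lem:deform}
Let $f_0\colon X_0\to\PP^1$ be an abelian fibration on a Calabi-Yau threefold, whose generic fibre has Picard number $1$. Assume that the support of each reducible fibre has a morphism to an elliptic curve which is non-constant on every curve along which two components meet.

Then a very general small deformation of $X_0$ has an abelian fibration of Mordell-Weil rank $\rho(X_0)-2$.
\end{lem}
\begin{proof}
The Kuranishi family $(X_b)_{b\in\Delta}$ has a ball as its base, by the Bogomolov-Tian-Todorov theorem, and it is projective since $h^2(\OO_{X_0})=0$. Fix a differentiable trivialisation. For very general $b$, the fibre class $a$ of $f_0$ is nef on $X_b$. As $a^2=0$ and $c_2\cdot a=0$, Theorem \ref{thm:semiample} gives an abelian fibration on $X_b$. The Picard number of its generic fibre is the rank of $q_a$, which is $1$. By \eqref{eq:ST}, it suffices to prove that all fibres are irreducible.

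Suppose that $Z$ is a component of a reducible fibre. Then $Z\cdot a=0$ and $[Z]\notin\Q a$. Since $b$ is very general, $Z$ belongs to an irreducible component of the relative cycle space which surjects onto $\Delta$. So $Z$ specialises to an effective vertical divisor on $X_0$. For some fibre $F=\sum m_iF_i$, the part $Z_0$ of this divisor supported on $F$ is not a rational multiple of $F$. In particular $F$ is reducible.

Let $\mathcal N$ be a small neighbourhood retracting onto $F$. Let $\theta_1,\theta_2\in H^1(\mathcal N,\Q)$ be the pullbacks of an oriented basis from the elliptic curve. Consider the symmetric form
$$\langle F_i,F_j\rangle=\int_{F_i}\theta_1\theta_2[F_j].$$
For $i\neq j$ this number is positive if $F_i$ and $F_j$ meet, and zero otherwise; moreover $\langle F_i,F\rangle=0$. By Zariski's lemma, $\langle Z_0,Z_0\rangle<0$. Up to sign, this is the intersection number of the two classes $\gamma_i=\theta_i\cap[Z_0]\in H_3(X_0,\Q)$. Hence $\gamma_1\neq0$.

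For $b'$ in a nonempty open subset of $\Delta$, the threefold $X_{b'}$ contains a divisor lying in $\mathcal N$ and homologous there to $Z_0$. The class $\gamma_1$ is supported on this divisor, so the holomorphic $3$-form $\Omega_{b'}$ has period zero on $\gamma_1$. This period therefore vanishes on all of $\Delta$. But $\Omega_0$ and the first derivatives of $\Omega_{b'}$ at $0$ span $H^{3,0}\oplus H^{2,1}$. As $\gamma_1$ is real, we get $\gamma_1=0$, a contradiction.
\end{proof}

We apply this to quotients of Schoen's fibre products \cite{Sch88}. Such quotients have been much studied, see for instance \cite{BD07,CD08}; our concern is the automorphisms of their deformations.

\begin{pro}\label{pro:rank}
For each $3\leq\rho\leq8$ there is a Calabi-Yau threefold $X$ with finite fundamental group and Picard number $\rho$ such that $\Aut(X)$ is almost abelian of rank $\rho-2$.
\end{pro}
\begin{proof}
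Let $\pi\colon R\to\PP^1$ be a rational elliptic surface with a section, whose fibre $R_0$ over $0$ is smooth. Let $\beta$ be an automorphism of order $n$ of one of two kinds:
\begin{enumerate}
\item[$(T_n)$] $n\in\{3,4,5\}$, and $\beta$ is the translation by a section of order $n$;
\item[$(B_n)$] $n\in\{2,4\}$, $\beta$ multiplies the coordinate of $\PP^1$ by a primitive $n$-th root of unity, and $\langle\beta\rangle$ acts freely on $R_0$.
\end{enumerate}
The first kind exists by \cite{MP86}. For $(B_4)$, take $\beta(x,y)=(y,-x)$ on $(\PP^1)^2$, and resolve the pencil spanned by the smooth curve $[xy]+2[x/y]=0$ and the curve $[x]+i[y]=0$. The square of this automorphism gives $(B_2)$.

In all cases $\beta$ acts on $R_0$ as a translation of order $n$, so it preserves the $2$-form with a simple pole along $R_0$. A nontrivial power of $\beta$ thus has isolated fixed points $p$, with eigenvalues $\xi_p^{\pm1}$. The holomorphic Lefschetz formula gives $\sum|1-\xi_p|^{-2}=1$. Hence an element of order $2,3,4,5$ has $4,3,2,2$ fixed points, and trace $2,1,0,0$ on $H^2(R,\Q)$. It follows that
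\begin{equation}\label{eq:invariants}
\dim H^2(R,\Q)^\beta=6,\ 4,\ 3,\ 2\qquad\text{for }n=2,\ 3,\ 4,\ 5.
\end{equation}

For general $c\in\C^*$, the involution $t\mapsto c/t$ sends no critical value of $\pi$ to a critical value. By \cite{Sch88},
$$Y=\{(p,q)\in R\times R\mid\pi(q)=c/\pi(p)\}$$
is then a simply connected Calabi-Yau threefold, and $H^2(Y,\Q)$ is the quotient of $H^2(R,\Q)^{\oplus2}$ by the difference of the two fibre classes. We use two groups $G\subseteq\Aut(Y)$.

In the first construction, $\beta$ is of kind $(T_4)$ and $G\simeq\Z/8$ is generated by $(p,q)\mapsto(q,\beta p)$. Its involution $(\beta^2,\beta^2)$ has no fixed point, since $p$ or $q$ lies on a smooth fibre. So $G$ acts freely.

In the second construction, $G$ is the dihedral group generated by $\tau=(\beta,\beta^{-1})$ and by the exchange of the factors. The group $\langle\tau\rangle$ acts freely; for $(B_n)$, note that a fixed point would have $p$ or $q$ on $R_0$. The fixed locus of each of the $n$ reflections has the form $\{q=\beta^jp\}$, and consists of two elliptic curves lying in smooth fibres of $Y\to\PP^1$. These $2n$ curves are disjoint. For $(B_n)$ they lie over the $2n$ roots of $t^{2n}=c^n$, and form two orbits. For $(T_n)$ they lie over $\pm\sqrt c$, and $\tau$ replaces $j$ by $j-2$. So they form two orbits if $n$ is odd, and four if $n=4$.

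In both constructions $G$ preserves the $3$-form. For elements without fixed points this follows from the holomorphic Lefschetz formula, and the reflections have eigenvalues $1,-1,-1$ along their fixed curves. Blowing up the singular curves of $Y/G$ gives a Calabi-Yau threefold $X_0$ with finite fundamental group. Since $H^2(Y,\Q)^G\simeq H^2(R,\Q)^\beta$, formula \eqref{eq:invariants} yields
$$
\begin{array}{c|c|ccccc}
&\text{cyclic}&\multicolumn{5}{c}{\text{dihedral}}\\
\beta&T_4&T_5&B_4&T_3&T_4&B_2\\ \hline
\rho(X_0)&3&2+2&3+2&4+2&3+4&6+2
\end{array}
$$

The map $X_0\to\PP^1/G$ is an abelian fibration. A $G$-invariant class has the same degree on the two factors of a general fibre of $Y$, so the generic fibre of $X_0$ has Picard number $1$.

We check the remaining hypothesis of Lemma \ref{lem:deform}. Let $C\times C'$ be the fibre of $Y$ over $t$, with stabiliser $G_t$. If $G_t$ does not exchange the factors, then one factor is smooth and $G_t$ acts on it by translations; we project to the quotient of that factor. Otherwise both factors are smooth, and the linear part of $G_t$ is generated by an involution with eigenvalues $1,-1$. The Albanese variety of $(C\times C')/G_t$ is then an elliptic curve, onto which the fixed curves surject. The components of the corresponding fibre of $X_0$ meet along curves dominating the images of the fixed curves.

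By Lemmas \ref{lem:deform} and \ref{lem:regular}, a very general small deformation $X$ of $X_0$ has $\Z^{\rho-2}\subseteq\Aut(X)$. The first assertion of Theorem \ref{thm:main} completes the proof.
\end{proof}

\end{document}
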